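\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\eps{\varepsilon}
\def\Ab{{\mathbf A}}
\def\Bb{{\mathbf B}}
\def\Cb{{\mathbf C}}
\def\Db{{\mathbf D}}
\def\Gb{{\mathbf G}}
\def\Pb{{\mathbf P}}
\def\Rb{{\mathbf R}}
\def\Sb{{\mathbf S}}
\def\Tb{{\mathbf T}}
\def\Ub{{\mathbf U}}
\def\Vb{{\mathbf V}}
\def\Wb{{\mathbf W}}
\def\Xb{{\mathbf X}}
\def\Yb{{\mathbf Y}}
\def\Zb{{\mathbf Z}}
\def\ab{{\mathbf a}}
\def\gb{{\mathbf g}}
\def\ub{{\mathbf u}}
\def\vb{{\mathbf v}}
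\def\wb{{\mathbf w}}
\def\yb{{\mathbf y}}
\def\id{{\mathbf{id}}}
\def\mm{{\mathsf m}}
\def\es{{\mathsf e}}
\def\ii{{\mathrm i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}

\title[Eigenvalue tails of matrix perpetuities]{Kesten's theorem for all eigenvalues of a matrix perpetuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the positive definite solution of
\[
\Xb\stackrel{d}{=}\Ab\Xb\Ab^\top+\Bb,\qquad (\Ab,\Bb)\mbox{ and }\Xb\mbox{ independent}.
\]
Kesten's theory gives the tail of its largest eigenvalue. We find the tail of every eigenvalue. Under density and moment assumptions, and without orthogonal invariance, the tail of the $k$th largest eigenvalue is regularly varying. Its exponent $\eta_k$ is the value of a convex program with $k$ constraints of Kesten type. For orthogonally invariant models the constraints are moment conditions on the principal minors of $\Ab\Ab^\top$. In that case we show, under an explicit regularity condition, that the tail is asymptotic to $C_kt^{-\eta_k}(\log t)^{-\kappa_k}$, and we compute $\kappa_k$. For Gaussian $\Ab$, the exponent $\eta_k$ is a sum of $k$ scalar Kesten exponents. In general it differs from the exponent suggested by the $k$th exterior power of $\Ab$.
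\end{abstract}
\maketitle

\section{Introduction}

\subsection{Matrix perpetuities and the tails of their eigenvalues}
A matrix perpetuity is a random $N\times N$ matrix whose law solves
\begin{equation}\label{eq:perp}
\Xb\stackrel{d}{=}\Ab\Xb\Ab^\top+\Bb,\qquad (\Ab,\Bb)\mbox{ and }\Xb\mbox{ independent}.
\end{equation}
We take $\Bb$ positive semidefinite, so that $\Xb$ has eigenvalues $\lambda_1(\Xb)\ge\dots\ge\lambda_N(\Xb)\ge0$. For $N=1$, the theorem of Kesten \cite{Kes73} and Goldie \cite{Gol91} gives $\P(\Xb>t)\sim Ct^{-\eta}$, where $\E[|\Ab|^{2\eta}]=1$.

Ko\l{}odziejek and Szpojankowski \cite{KS} proved a spectral version of this theorem for orthogonally invariant models. They showed that the expected empirical spectral distribution has a power tail, whose exponent solves $\E[((\Ab\Ab^\top)_{11})^\eta]=1$, and that this tail is produced by $\lambda_1(\Xb)$ alone.

In this paper we determine the tail of $\lambda_k(\Xb)$ for every $k$. This gives the probability of each possible value of the mass that the empirical spectral distribution puts on $(t,\infty)$.

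\subsection{Motivation and related work}
Gauti\'e, Bouchaud and Le Doussal \cite{GBL} asked what replaces Kesten's moment condition for a matrix recursion. For the largest eigenvalue the answer is in \cite{KS}. The multivariate theory \cite{Kes73,GLP16,BDM} describes $\Xb$ on the scale on which its norm is large. On that scale $\Xb$ is essentially of rank one, so the other eigenvalues are not seen.

To our knowledge, the tails of $\lambda_2(\Xb),\dots,\lambda_N(\Xb)$ have been found only when the law of $\Xb$ is explicit, as for the matrix beta prime perpetuity of \cite{ABO}. In that example, as noted in \cite[Section 5]{KS}, the exponent of $\lambda_k(\Xb)$ is the positive root of
\begin{equation}\label{eq:hk}
h_k(u):=\E\big[\det\big((\Ab\Ab^\top)^{[k]}\big)^{u/k}\big]=1,
\end{equation}
where $\yb^{[k]}$ is the leading $k\times k$ submatrix of $\yb$. This is Kesten's condition for the $k$th exterior power, and it is the natural guess in general. We will see that it fails for $2\times2$ Gaussian matrices.

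The closest earlier result is a commutative one. For recursions with diagonal coefficients, the coordinates can be asymptotically independent \cite{MW,Dam}, and Damek and Mentemeier \cite{DM} found the scale of simultaneous extremes of two coordinates. Our problem is also one of hidden regular variation, but eigenvalues have no fixed directions and they repel each other. Large deviations for the singular values of a single product of random matrices were studied by Sert \cite{Sert}.

\subsection{First result: regular variation of every eigenvalue}
For $s\in\R^N$, let $\Lambda(s)$ be the exponential growth rate of the expected spherical function with parameter $s$ of a product of copies of $\Ab$; see \eqref{eq:Lambda}. Under orthogonal invariance it is given by one matrix:
\begin{equation}\label{eq:Lambda_inv}
e^{\Lambda(s)}=\E\Bigg[\prod_{i=1}^N\Bigg(\frac{\det(\Ab\Ab^\top)^{[i]}}{\det(\Ab\Ab^\top)^{[i-1]}}\Bigg)^{s_i}\Bigg].
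\end{equation}
Theorem \ref{thm:rv} states that $t\mapsto\P(\lambda_k(\Xb)>t)$ is regularly varying with index $-\eta_k$, where
\begin{equation}\label{eq:eta}
\eta_k=\sup\big\{s_1+\dots+s_k\colon s_i\ge0,\ \Lambda(s_1,\dots,s_j,0,\dots,0)\le0\mbox{ for }j=1,\dots,k\big\}.
\end{equation}
No invariance is assumed, and all cases of the optimization problem are covered. For $k=1$ the formula is Kesten's condition.

The constraints have a simple meaning. In the most likely way of making $k$ eigenvalues large, they start to grow at different times, and those that start later catch up with the earlier ones. The $j$th constraint belongs to the period during which exactly $j$ eigenvalues have started.

\subsection{Second result: exact asymptotics under orthogonal invariance}
The constraints in \eqref{eq:eta} that are active at the maximizer cut $\{1,\dots,k\}$ into blocks, of sizes $m_1,\dots,m_r$. The eigenvalues of one block start together. For invariant models, under the regularity condition of Definition \ref{def:regular}, Theorem \ref{thm:exact} states that
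\[
\P(\lambda_k(\Xb)>t)\sim C_k\,t^{-\eta_k}(\log t)^{-\kappa_k},\qquad \kappa_k=\frac12\sum_{b=1}^r(m_b^2-1),
\]
with $0<C_k<\infty$. Thus the tail is a pure power exactly when all blocks are singletons. This is the case for Gaussian $\Ab$. After multiplication of $\Ab$ by a suitable log-normal scalar there is a single block, and the factor $(\log t)^{-(k^2-1)/2}$ appears. We do not evaluate $C_k$. For models that are not invariant or not regular, we do not identify the slowly varying factor.

The proofs use several known ideas. Regular variation is derived from logarithmic asymptotics by extracting a Bernoulli part, as in \cite{DMcD}. We select $k$ terms of the perpetuity series by volume sampling \cite{DRVW}. Summing over the selected terms before changing the measure follows \cite{SY}. The exponent $(m^2-1)/2$ is that of Bougerol's local limit theorem \cite{Bou} for $\mathrm{SL}(m,\R)$, and we obtain it by his method of spherical Fourier inversion.

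\subsection{Organization of the paper}
Section \ref{sec:prelim} lists the assumptions and the facts on spherical functions that we need. Section \ref{sec:exp} studies $\Lambda$ and the problem \eqref{eq:eta}. Regular variation is proved in Section \ref{sec:rv}. Section \ref{sec:exact} contains the exact asymptotics and the examples.

\section{Preliminaries}\label{sec:prelim}

\begin{notation}
Random matrices are written in bold uppercase and deterministic ones in bold lowercase. We write $\|\cdot\|$ for the Euclidean and operator norms, and $e_1,e_2,\dots$ for the standard basis vectors. For a vector $s\ge0$ we put $|s|=\sum_is_i$. We put $s^{[j]}=(s_1,\dots,s_j,0,\dots,0)$, and we pad vectors with zeros when needed. Throughout, $L=\log t$, and $c,C$ are positive constants that may change from line to line.
\end{notation}

\subsection{Assumptions}
Let $(\Ab_n,\Bb_n)_{n\ge1}$ be iid copies of $(\Ab,\Bb)$ and let $\Pi_n=\Ab_1\cdots\Ab_n$. We always assume the following.
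\begin{enumerate}
\item[(A1)] $\Bb\ge0$, $\P(\Bb\ne0)>0$ and $\E\|\Bb\|^q<\infty$ for all $q>0$.
\item[(A2)] $\Ab$ has a Lebesgue density $p$ with $0\le\underline p\le p\le\overline p$. Here $\underline p$ and $\overline p$ are invariant under $\ab\mapsto\ub\ab$ for $\ub\in SO(N)$, $\int\underline p>0$, and
\[
\int(\|\ab\|^q+\|\ab^{-1}\|^{\delta_0})\,\overline p(\ab)\,\dd\ab<\infty\quad\mbox{for all $q\ge0$ and some $\delta_0>0$}.
\]
\item[(A3)] $\gamma:=\lim_nn^{-1}\E\log\|\Pi_n\|^2<0$.
\end{enumerate}
For example, (A2) holds for a Gaussian matrix with any mean and any nondegenerate covariance. By \cite[Theorem 3.1]{KS}, equation \eqref{eq:perp} has a unique solution, which we realize as
\[
\Xb=\sum_{n\ge1}\Pi_{n-1}\Bb_n\Pi_{n-1}^\top .
\]
We denote the sum of the first $n$ terms by $\Bb_{(n)}$.

We call the model \emph{invariant} if $(\ub\Ab\Ab^\top\ub^\top,\ub\Bb\ub^\top)\stackrel d=(\Ab\Ab^\top,\Bb)$ for all $\ub\in O(N)$. Then $\Xb$ is orthogonally invariant \cite[Section 4]{KS}. Hence its law does not change if $\Ab$ is multiplied on the right by an independent Haar orthogonal matrix. For invariant models we always make this replacement, so that
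\begin{equation}\label{eq:biinv}
(\ub\Ab\vb,\ub\Bb\ub^\top)\stackrel d=(\Ab,\Bb),\qquad\ub,\vb\in O(N).
\end{equation}
Condition (A2) then only asks that $\Ab\Ab^\top$ have a density and that the stated moments be finite. In particular, a symmetric $\Ab$ is allowed.

\subsection{Spherical functions}
Let $\yb$ be a positive definite $m\times m$ matrix. Its \emph{pivots} are $d_j(\yb)=\det\yb^{[j]}/\det\yb^{[j-1]}$. If $\yb$ is a Gram matrix, $d_j(\yb)$ is the squared distance of the $j$th vector from the span of the preceding ones. For $z\in\mathbb C^m$ put
\[
\Delta_z(\yb)=\prod_jd_j(\yb)^{z_j},\qquad\phi_z(\yb)=\int_{O(m)}\Delta_z(\ub\yb\ub^\top)\,\dd\ub,\qquad f_z(\yb)=\prod_j\lambda_j(\yb)^{z_j}.
\]
Clearly $|\phi_z|\le\phi_{\operatorname{Re}z}$. We have $\det\yb^{[j]}\le\lambda_1(\yb)\cdots\lambda_j(\yb)$, with equality for $j=m$. The reverse inequality holds up to a constant in all bases close to an eigenbasis. Hence
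\begin{equation}\label{eq:fphi}
f_z\le C_z\phi_z\quad(z\in\R^m),\qquad f_z\le\Delta_z\quad(z_1\le\dots\le z_m).
\end{equation}
Let $\varrho(a)=(a,a+\frac12,\dots,a+\frac{m-1}2)$. We use four classical facts; see \cite[Chapters VII and XIV]{FK}, and \cite[Section 4.6]{GV} for (S3).
\begin{enumerate}
\item[(S1)] $\phi_z$ is a symmetric function of the numbers $z_j-j/2$.
\item[(S2)] The function $\varphi(\gb)=\phi_z(\gb^\top\gb)$ satisfies $\int_{O(m)}\varphi(\gb\ub\gb')\,\dd\ub=\varphi(\gb)\varphi(\gb')$.
\item[(S3)] (Harish-Chandra's estimate.) For $a\in\R$ and $\delta>0$ we have $\phi_{\varrho(a)}\le C_\delta f_{\varrho(a)+\delta(e_1-e_m)}$.
\item[(S4)] Let $a>0$ and $\nu(\dd\wb)=\det(\wb)^{-(m+1)/2}\dd\wb$. The gamma integral of the cone and the spherical inversion formula give
\begin{gather}
\int_{\wb>0}e^{-\Tr(\yb\wb)}\phi_{\varrho(a)}(\wb)\,\nu(\dd\wb)=c_m\Gamma(a)^m\phi_{\varrho(a)}(\yb^{-1}),\label{eq:gamma}\\
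e^{-\Tr\,\yb^{-1}}=\int_{\R^m}\phi_{\varrho(a)+\ii\theta}(\yb)\,\varpi_a(\theta)\,\dd\theta,\label{eq:MB}
\end{gather}
where, with constants $c_m,c_m'>0$,
\[
\varpi_a(\theta)=c_m'\prod_j\Gamma(a+\ii\theta_j)\prod_{i<j}(\theta_i-\theta_j)\tanh\pi(\theta_i-\theta_j).
\]
\end{enumerate}
By (S3) and \eqref{eq:fphi}, for real $z$ and $\delta>0$,
\begin{equation}\label{eq:absorb}
\phi_{\varrho(a)}\,f_z\le C\,\phi_{\varrho(a)+z+\delta(e_1-e_m)}.
\end{equation}

\section{The tail exponents}\label{sec:exp}

\subsection{The function $\Lambda$}
Define
\begin{equation}\label{eq:Lambda}
\Lambda(s)=\limsup_{n\to\infty}\frac1n\log\E\big[\phi_s(\Pi_n^\top\Pi_n)\big],\qquad s\in\R^N.
\end{equation}
This function is convex, possibly infinite, and has the symmetry (S1). For invariant models, (S2) gives \eqref{eq:Lambda_inv}.

Let $F=(F_1\subset\dots\subset F_N)$ be a full flag in $\R^N$. Define $\sigma(\ab,F)\in\R^N$ by requiring that $\ab$ multiply squared $j$-dimensional volume on $F_j$ by $e^{\sigma_1+\dots+\sigma_j}$. Then
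\[
\sigma(\ab\ab',F)=\sigma(\ab,\ab'F)+\sigma(\ab',F),\qquad\|\ab^{-1}\|^{-2}\le e^{\sigma_i(\ab,F)}\le\|\ab\|^2,
\]
and $\phi_s(\ab^\top\ab)=\int e^{\langle s,\sigma(\ab,F)\rangle}\dd F$, where $\dd F$ is the uniform law on flags.

\begin{lemma}\label{lem:Lambda}
There is $\eps_0>0$ such that the following hold on $(-\eps_0,\infty)^N$.
\begin{enumerate}
\item[(i)] $\Lambda$ is finite, analytic and strictly convex. Uniformly in $n$ and $F$, and locally uniformly in $s$,
\begin{equation}\label{eq:harnack}
c\,e^{n\Lambda(s)}\le\E\big[e^{\langle s,\sigma(\Pi_n,F)\rangle}\big]\le Ce^{n\Lambda(s)}.
\end{equation}
\item[(ii)] $\partial_{i+1}\Lambda(s)-\partial_i\Lambda(s)$ has the same sign as $s_{i+1}-s_i-\frac12$.
\item[(iii)] $\partial_i\Lambda(0)\le\gamma<0$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_sg(F)=\E[e^{\langle s,\sigma(\Ab,F)\rangle}g(\Ab F)]$, acting on bounded measurable functions. We have $\sigma(\ub\ab,F)=\sigma(\ab,F)$ for $\ub\in SO(N)$, and $\ub\ab F$ is uniform when $\ub$ is. So (A2) gives $c\int g\le P_sg\le C\int g$ for $g\ge0$, locally uniformly in $s$. By Birkhoff's theorem \cite{Bir}, $P_s$ has a simple dominant eigenvalue, a positive eigenmeasure, and an eigenfunction $g_s$ lying between two positive constants. This proves \eqref{eq:harnack} and shows that the eigenvalue is $e^{\Lambda(s)}$. It is analytic because $s\mapsto P_s$ is \cite[Chapter VII]{Kato}.

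Let $s\ne s'$. The pair $(\Ab F,\sigma(\Ab,F))$ has a density, so the Cauchy--Schwarz inequality is strict:
\[
P_{(s+s')/2}\sqrt{g_sg_{s'}}<e^{(\Lambda(s)+\Lambda(s'))/2}\sqrt{g_sg_{s'}}\quad\mbox{everywhere}.
\]
Integrating against the eigenmeasure of $P_{(s+s')/2}$ gives strict convexity.

The convex function $u\mapsto\Lambda(s+u(e_{i+1}-e_i))$ is strictly convex near $0$. By (S1) it is symmetric about the point at which the $(i+1)$st coordinate exceeds the $i$th by $\frac12$. This gives (ii).

By \eqref{eq:harnack} and Chernoff's bound, $\sigma_1(\Pi_n,F)/n\to\partial_1\Lambda(0)$ almost surely for each $F$. Thus $\partial_1\Lambda(0)=\gamma$, and (iii) follows from (ii).
\end{proof}

\subsection{The variational problem}
Let
\[
\cS_k=\{s\in[0,\infty)^k\colon\Lambda(s^{[j]})\le0\mbox{ for all }j\le k\},
\]
so that $\eta_k=\sup_{\cS_k}|s|$. If $\P(\lambda_N(\Ab\Ab^\top)>1)>0$, then all $\eta_k$ are finite.

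\begin{lemma}\label{lem:max}
\begin{enumerate}
\item[(i)] We have $\eta_k>0$. For every $q<\eta_k$ there is $s'$ with $0<s_1'\le\dots\le s_k'$, $|s'|>q$ and $\Lambda(s'^{[j]})<0$ for all $j\le k$.
\item[(ii)] If $\eta_k<\infty$, the maximizer $s$ is unique and $\Lambda(s)=0$. For each $i<k$, either $s_i=0$ or $s_{i+1}\ge s_i+\frac12$. The vector $s'$ in (i) can be chosen arbitrarily close to $s$.
\item[(iii)] If $\eta_k<\infty$ and $k<N$, then $\eta_{k+1}>\eta_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $s\in\cS_k$, $s_i>0$ and $s_{i+1}-s_i<\frac12$. Transfer a small amount from $s_i$ to $s_{i+1}$. By Lemma \ref{lem:Lambda}(ii), this strictly lowers $\Lambda(s^{[j]})$ for $j>i$. The $i$th constraint is preserved by convexity on the segment from $s^{[i-1]}$ to $s^{[i]}$. The earlier constraints do not change. So the new vector is in $\cS_k$.

Consequently, a maximizer of $\sum_iis_i$ on a nonempty compact slice $\cS_k\cap\{|s|=q'\}$ is nondecreasing. By Lemma \ref{lem:Lambda}(iii), the vector $(\delta,\dots,\delta)$ satisfies all constraints strictly for small $\delta>0$. Convex combinations of these two vectors prove (i).

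The coordinate $s_k$ enters only the last constraint, so every maximizer has $\Lambda(s)=0$. Strict convexity then gives uniqueness. Therefore no transfer is possible at $s$, and (ii) follows.

For (iii), note that $s_k>0$. Apply a transfer with $i=k$ to $(s,0)\in\cS_{k+1}$. The last constraint becomes strict, so the last coordinate can be increased further.
\end{proof}

The next lemma gives the path that the logarithms of the eigenvalues follow.

\begin{lemma}\label{lem:path}
Let $\eta_k<\infty$, let $s$ be the maximizer, and put $v^j=\nabla\Lambda(s^{[j]})$. There are $\tau_1,\dots,\tau_k\ge0$ with $\tau_j\Lambda(s^{[j]})=0$ such that the numbers $x^j_i=\sum_{l=i}^j\tau_lv^l_i$, $i\le j\le k$, satisfy
\[
x^j_1\ge\dots\ge x^j_j\ge0,\qquad x^k_i\ge1,\qquad x^k_i=1\ \mbox{ if }s_i>0.
\]
In particular, $\sum_j\tau_j\langle s^{[j]},v^j\rangle=\eta_k$.
\end{lemma}

\begin{proof}
The problem is convex and has a strictly feasible point. So there are Kuhn--Tucker multipliers $\tau_j$, and they satisfy all the assertions except possibly the ordering. If $s_j=0$, then $s^{[j]}=0$ and $v^j$ has negative entries. We replace such $\tau_j$ by $0$. This only increases those $x^k_i$ for which $s_i=0$.

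If $\tau_j>0$, then $s_j>0$ and $\Lambda(s^{[j-1]})\le0=\Lambda(s^{[j]})$. Hence $v^j_j>0$, and $x^j_j\ge0$ in all cases.

Let $i<j$. If $s_{i+1}-s_i\ge\frac12$, then $v^l_{i+1}\ge v^l_i$ for $l>i$, and
\[
x^j_i-x^j_{i+1}\ge x^k_i-x^k_{i+1}=x^k_i-1\ge0.
\]
Otherwise $s_i=0$ and $\tau_i=0$. Then $x^j_i-x^j_{i+1}=\sum_{l=i+1}^j\tau_l(v^l_i-v^l_{i+1})\ge0$.
\end{proof}

\section{Regular variation of the eigenvalues}\label{sec:rv}

\begin{thm}\label{thm:rv}
Assume \emph{(A1)--(A3)} and let $1\le k\le N$. If $\eta_k<\infty$, then
\[
\lim_{t\to\infty}\frac{\P(\lambda_k(\Xb)>xt)}{\P(\lambda_k(\Xb)>t)}=x^{-\eta_k}\qquad\mbox{for all }x>0.
\]
If $\eta_k=\infty$, then $\P(\lambda_k(\Xb)>t)=o(t^{-q})$ for every $q$.
\end{thm}

The finite exponents increase strictly with $k$. So, when $\eta_k<\infty$, the probability that exactly $k$ eigenvalues exceed $t$ is asymptotic to $\P(\lambda_k(\Xb)>t)$.

\subsection{Auxiliary lemmas}
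Let $\Cb_n=\Bb_n^{1/2}\mathbf O_n$, where the $\mathbf O_n$ are independent Haar orthogonal matrices. For $\alpha=(n,e)$ with $n\ge1$ and $e\in\{e_1,\dots,e_N\}$, put $n_\alpha=n$ and $w_\alpha=\Pi_{n-1}\Cb_ne$. Then $\Xb=\sum_\alpha w_\alpha w_\alpha^\top$. We think of the steps as being performed in decreasing order of $n$, so that larger $n$ is \emph{older}. The vector $w_\alpha$ is \emph{born} at step $n_\alpha$.

A \emph{tuple} $I$ is a set of $k$ indices $\alpha_1,\dots,\alpha_k$. We list them so that their times satisfy $n_1\ge\dots\ge n_k$, breaking ties by a fixed rule, and we put $n_{k+1}=0$. Let $\Wb_I$ be the $N\times k$ matrix with columns $w_{\alpha_i}$, and let $\Gb_I=\Wb_I^\top\Wb_I$. Write $\es_k(\Xb)$ for the $k$th elementary symmetric polynomial of the eigenvalues. By the Cauchy--Binet formula and $\Wb_I\Wb_I^\top\le\Xb$,
\begin{equation}\label{eq:CB}
\es_k(\Xb)=\sum_I\det\Gb_I,\qquad\lambda_i(\Gb_I)\le\lambda_i(\Xb).
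\end{equation}
For $s\in(0,\infty)^k$ we write $f_s(\Xb)=\prod_{i\le k}\lambda_i(\Xb)^{s_i}$, and we set $\Delta_s=0$ on singular matrices.

\begin{lemma}\label{lem:pos}
$\Xb>0$ almost surely.
\end{lemma}

\begin{proof}
Take $\Xb$ independent of $(\Ab,\Bb)$ and let $V$ be its range. By \eqref{eq:perp}, $\Ab V+\operatorname{ran}\Bb$ has the law of $V$. Comparing dimensions, we get $\operatorname{ran}\Bb\subset\Ab V$ a.s.\ and $V\stackrel d=\Ab V$. Since $\Ab$ has a density, a fixed nonzero vector lies in $V$ with probability zero on $\{\dim V<N\}$. But $\Ab^{-1}\operatorname{ran}\Bb$ is contained in $V$, is independent of $V$, and is nonzero with positive probability. Hence $\dim V=N$ a.s.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $s\in(0,\infty)^k$.
\begin{enumerate}
\item[(i)] Locally uniformly in $s$, $\E[\Delta_s(\Gb_I)]\le C\exp\big(\sum_{j\le k}(n_j-n_{j+1})\Lambda(s^{[j]})\big)$.
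\item[(ii)] If $s$ is nondecreasing, then $f_s(\Xb)\le C\sum_In_1^{2ks_k}\Delta_s(\Gb_I)$.
\item[(iii)] If in addition $\Lambda(s^{[j]})<0$ for all $j\le k$, then $\E[f_s(\Xb)]<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Follow the pivots of the Gram matrix of the vectors born so far. At a step $n_{j+1}<n<n_j$, the $i$th pivot, $i\le j$, is multiplied by $e^{\sigma_i(\Ab_n,F)}$. Here $F$ is any flag extending the one spanned by the $j$ current vectors. At a step at which vectors are born, the old pivots are multiplied by at most $\|\Ab_n\|^2$, and the new ones are at most $\|\Bb_n\|$. Now (i) follows from \eqref{eq:harnack} by successive conditioning.

Since $\sum_I\prod_in_i^{-2}<\infty$, \eqref{eq:CB} shows that some tuple satisfies $\lambda_1(\Xb)\cdots\lambda_k(\Xb)\le Cn_1^{2k}\det\Gb_I$. For $j<k$ we have $\lambda_1(\Xb)\cdots\lambda_j(\Xb)\ge\det\Gb_I^{[j]}$. Raise the first inequality to the power $s_k$, raise the others to the powers $s_j-s_{j+1}\le0$, and multiply. This gives (ii). Part (iii) follows from (i) and (ii).
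\end{proof}

\begin{lemma}\label{lem:stage}
Let $s\in[0,\infty)^j$ with $\Lambda(s)=0$, and let $v=\nabla\Lambda(s)$ and $\tau>0$. Suppose that both $x\in\R^j$ and $x'=(x_i+\tau v_i)_{i\le j}$ are nonincreasing. Let $\eps>0$ and $n=\lfloor\tau L\rfloor$. For large $L$, and all $\yb\ge0$ with $\lambda_i(\yb)\ge t^{x_i}$ for $i\le j$,
\[
\P\big(\lambda_i(\Pi_n\yb\Pi_n^\top)\ge t^{x_i'-\eps}\mbox{ for all }i\le j\big)\ge t^{-\tau\langle s,v\rangle-\eps}.
\]
\end{lemma}

\begin{proof}
We may replace $\Pi_n$ by $\Ab_n\cdots\Ab_1$. Let $F$ be an eigenflag of $\yb$, in decreasing order of eigenvalues, and let $S_l=\sigma(\Ab_l\cdots\Ab_1,F)$. Let $\tilde\P$ be the probability measure whose density is proportional to $e^{\langle s,S_n\rangle}$. By \eqref{eq:harnack}, for $l\le n$ and small $\theta$,
\[
\tilde\E\,e^{\langle\theta,S_l\rangle}\le Ce^{l\Lambda(s+\theta)},\qquad\tilde\E(\|\Ab_l\|\|\Ab_l^{-1}\|)^{c}\le C.
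\]
Fix $\delta>0$. By Chernoff's and Markov's inequalities, the event
\[
\|S_l-lv\|\le\delta L\quad\mbox{and}\quad\|\Ab_l\|\|\Ab_l^{-1}\|\le t^\delta\qquad\mbox{for all }l\le n
\]
has $\tilde\P$-probability at least $\frac12$ for large $L$. So its $\P$-probability is at least $t^{-\tau\langle s,v\rangle-C\delta}$.

Let the columns of $\vb$ be the top $j$ eigenvectors of $\yb$, so that $\yb\ge\vb\,\mathrm{diag}(t^{x_i})\vb^\top$. Successive QR factorizations give $\Ab_l\cdots\Ab_1\vb=\Vb_l\Rb_l\cdots\Rb_1$, with $\Vb_l$ an isometry and each $\Rb_l$ upper triangular. Write
\[
\Rb_l\cdots\Rb_1\,\mathrm{diag}(t^{x_i/2})=\Db_l\Ub_l,\qquad\Db_l=\mathrm{diag}\big(t^{x_i/2}e^{S_{l,i}/2}\big),
\]
where $\Ub_l$ is unipotent. Then $\Ub_l\Ub_{l-1}^{-1}=\Db_{l-1}^{-1}\,\mathrm{diag}(\Rb_l)^{-1}\Rb_l\,\Db_{l-1}$. The vector $(Lx_i+lv_i)_{i\le j}$ is nonincreasing for $l\le n$. So on our event these unipotent factors have entries of size at most $t^{C\delta}$. It follows that $\|\Ub_n^{-1}\|\le(Cnt^{C\delta})^j$. The $i$th eigenvalue in question is at least $\|\Ub_n^{-1}\|^{-2}\lambda_i(\Db_n^2)\ge t^{x_i'-C'\delta}$. Take $\delta$ small.
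\end{proof}

\subsection{Proof of Theorem \ref{thm:rv}}
Write $T(t)=\P(\lambda_k(\Xb)>t)$ and $\eta=\eta_k$. Since $\lambda_k(\Xb)^{|s'|}\le f_{s'}(\Xb)$, Lemmas \ref{lem:max}(i) and \ref{lem:upper}(iii) give $T(t)=o(t^{-q})$ for all $q<\eta$. From now on $\eta<\infty$, and $s$ is the maximizer.

\emph{Step 1: the lower bound.} By Lemma \ref{lem:pos}, there are $m$ and $c$ such that, with positive probability, $\Bb_{(m)}\ge c\,\id$ and $\|\Pi_m^{-1}\|^2\le1/c$. Such a run of $m$ steps turns $\yb\ge0$ into a matrix whose $i$th eigenvalue is at least $c\max\{\lambda_i(\yb),1\}$.

Start the recursion from its stationary law. For $j=1,\dots,k$, perform one such run, followed by $\lfloor\tau_jL\rfloor$ further steps. Dropping the additive terms in the latter steps only lowers the eigenvalues. By Lemma \ref{lem:path}, when $\tau_j>0$ we can apply Lemma \ref{lem:stage} to them, with $x=(x^{j-1},0)$ and $x'=x^j$. The Markov property gives $T(t^{1-C\eps})\ge t^{-\eta-C\eps}$ for large $t$. Therefore
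\begin{equation}\label{eq:log}
T(t)=t^{-\eta+o(1)}.
\end{equation}

\emph{Step 2: removing the last additive terms.} Let $n=\lfloor\delta L\rfloor$, $\Yb=\Xb-\Bb_{(n)}$ and $T_t(u)=\P(\lambda_k(\Yb)>u)$. Note that $\Yb=\Pi_n\Xb'\Pi_n^\top$, where $\Xb'$ is a copy of $\Xb$ independent of the first $n$ coefficients. For $q=2\eta+4$ we have $\E\|\Bb_{(n)}\|^q\le C^n$. Fix $\delta$ so small that $\P(\|\Bb_{(n)}\|>\sqrt t)\le t^{-\eta-1}$. In what follows $u/t$ stays in a compact subset of $(0,\infty)$. For each $h>0$ and large $t$,
\begin{equation}\label{eq:sandwich}
T_t(u)\le T(u)\le T_t(ue^{-h})+t^{-\eta-1}.
\end{equation}
In particular, $T_t(u)=t^{-\eta+o(1)}$.

\emph{Step 3: a Bernoulli part.} Let $\mu$ be the law of $\Ab$, and let $D_h$ be the dilation by $e^{h/2}$. Dilations are continuous on $L^1$, so $\mu_0=\frac12\min\{\mu,D_h^{-1}\mu\}$ is nonzero for all small $h>0$. Moreover, $\mu_0+D_h\mu_0\le\mu$. Hence we can mark each step independently, with positive probability, in such a way that a marked step is $\Ab_l=e^{h\beta_l/2}\Ab_l'$. Here the $\beta_l\in\{0,1\}$ are fair coins independent of everything else.

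Let $K$ be the number of marked steps among $1,\dots,n$, and let $S$ be the sum of their coins. Then $\Yb=e^{hS}\Yb'$. Given $(K,\Yb')$, the variable $S$ is binomial with parameters $K$ and $\frac12$. Thus
\begin{equation}\label{eq:shift}
\P(\lambda_k(\Yb)>ue^h,\,K=a,\,S=b+1)=\frac{a-b}{b+1}\,\P(\lambda_k(\Yb)>u,\,K=a,\,S=b).
\end{equation}

We next locate the pairs $(a,b)$ that matter. Take $s'$ from Lemma \ref{lem:max}(i), close to $s$. The marked part of $P_{s'}g_{s'}$ is at least a fixed fraction of the whole. Hence
\[
\E\big[e^{\langle s',\sigma(\Pi_n,F)\rangle}2^{-K}\big]\le Ce^{-cn},
\]
with $c$ independent of $s'$. The proof of Lemma \ref{lem:upper} applies to $\Yb$, with the tuples that have $n_k>n$. It gives $\E[f_{s'}(\Yb)2^{-K}]\le C_{s'}e^{-cn/2}$. So there is $c_1>0$, independent of $s'$, such that
\[
\E[f_{s'}(\Yb);K\le c_1n]\le C_{s'}e^{-c_1n}.
\]
Now weight $\P$ by $f_{s'}(\Yb)=e^{h|s'|S}f_{s'}(\Yb')$, which has finite mean. Given $(K,\Yb')$, the variable $S$ is then binomial with success probability $e^{h|s'|}/(1+e^{h|s'|})$. Let $\pi=e^{h\eta}/(1+e^{h\eta})$ and fix $\eps>0$. By Hoeffding's and Markov's inequalities, for all $s'$ close enough to $s$,
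\[
\P\big(\lambda_k(\Yb)>u,\mbox{ and }K\le c_1n\mbox{ or }|S/K-\pi|>\eps\big)\le C_{s'}t^{-|s'|}e^{-c_\eps n},
\]
where $c_\eps>0$ does not depend on $s'$. For $|s'|>\eta-c_\eps\delta/2$, the right-hand side is $o(T_t(u))$.

Sum \eqref{eq:shift} over $a$ and $b$, and let $\eps\to0$. We obtain
\[
T_t(ue^h)/T_t(u)\to(1-\pi)/\pi=e^{-h\eta}
\]
for all small $h>0$. Letting $h\to0$ in \eqref{eq:sandwich} now gives $T(u)\sim T_t(u)$. Hence $T(te^h)/T(t)\to e^{-h\eta}$ for all small $h>0$. By iteration the same holds for all real $h$.\qed

\section{Exact asymptotics under orthogonal invariance}\label{sec:exact}

\begin{defin}\label{def:regular}
Let $\eta_k<\infty$ and let $s$ be the maximizer in \eqref{eq:eta}. We call $k$ \emph{regular} if $s_1>0$ and no $j<k$ satisfies both $\Lambda(s^{[j]})=0$ and $s_{j+1}=s_j+\frac12$.

Let $j_1<\dots<j_r=k$ be the \emph{active} indices, that is, those $j\ge1$ with $\Lambda(s^{[j]})=0$. Put $j_0=0$. The $b$th \emph{block} is $\{j_{b-1}+1,\dots,j_b\}$, and its size is $m_b=j_b-j_{b-1}$.
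\end{defin}

\begin{thm}\label{thm:exact}
Assume that the model is invariant, that \emph{(A1)--(A3)} hold, and that $\Bb>0$ a.s. If $k$ is regular, then there is $C_k\in(0,\infty)$ such that
\[
\P(\lambda_k(\Xb)>t)\sim C_k\,t^{-\eta_k}(\log t)^{-\kappa_k},\qquad\kappa_k=\frac12\sum_{b=1}^r(m_b^2-1).
\]
\end{thm}

Throughout this section we write
\[
\eta=\eta_k,\qquad\mm=\sum_bm_b^2,\qquad\psi(t)=t^{-\eta}\log(e+t)^{-\kappa_k},
\]
and we note that $\kappa_k=(\mm-r)/2$. We now index the gradients and the multipliers by blocks, so that $v^b=\nabla\Lambda(s^{[j_b]})$.

\subsection{Auxiliary lemmas}

\begin{lemma}\label{lem:blocks}
Let $k$ be regular.
\begin{enumerate}
\item[(i)] For $j<k$, we have $s_{j+1}-s_j=\frac12$ if $j$ is not active, and $s_{j+1}-s_j>\frac12$ if $j$ is active.
\item[(ii)] The vector $v^b$ is constant on each of the first $b$ blocks, and these $b$ values increase strictly. Also $v^b_{j_b}>0$. If $j_b<N$, then $v^b_{j_b+1}<v^b_{j_b}$. If $b<r$, then $v^b_{j_b+1}<0$.
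\item[(iii)] There are $\tau_1,\dots,\tau_r>0$ such that $\sum_{b\colon j_b\ge i}\tau_bv^b_i=1$ for all $i\le k$.
\end{enumerate}
Conversely, if $s\in\cS_k$ satisfies $s_1>0$, $\Lambda(s)=0$ and \emph{(i)}, then $s$ is the maximizer and $k$ is regular.
\end{lemma}

\begin{proof}
Suppose that $j$ is not active and $s_{j+1}-s_j>\frac12$. By Lemma \ref{lem:Lambda}(ii), a small transfer from $s_{j+1}$ to $s_j$ produces a second maximizer, which is impossible. With Lemma \ref{lem:max}(ii), this proves (i).

The comparisons in (ii) follow from (i) and Lemma \ref{lem:Lambda}(ii). The signs follow from strict convexity, because $\Lambda$ vanishes at $s^{[j_b]}$ and is nonpositive at $s^{[j_b-1]}$ and, for $b<r$, at $s^{[j_b+1]}$.

By (ii), the equations in (iii) are equivalent to
\[
\tau_rv^r_k=1,\qquad\tau_bv^b_{j_b}=\sum_{b'>b}\tau_{b'}\big(v^{b'}_{j_b+1}-v^{b'}_{j_b}\big)\quad(b<r).
\]
This system has a positive solution. The derivation of (ii) and (iii) used only the hypotheses of the converse, and (iii) is the Kuhn--Tucker condition. So the converse follows.
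\end{proof}

We now describe a tuple $I$ in coordinates that move with it. Its vectors are a.s.\ linearly independent, since $\Bb>0$ and the $\mathbf O_n$ are Haar. Let $\Sb_b$ be the Schur complement of $\Gb_I^{[j_{b-1}]}$ in $\Gb_I^{[j_b]}$, and put
\[
E_I(t)=\{\Sb_b>t\,\id\mbox{ for all }b\}\supset\{\lambda_k(\Gb_I)>t\}.
\]
Let $\ell_b=n_{j_b}-n_{j_b+1}$ and $g(I)=n_1-\sum_b\ell_b$. The \emph{type} of $I$ consists of the basis vectors in $\alpha_1,\dots,\alpha_k$ and the differences $n_j-n_{j+1}$ for inactive $j$. These differences add up to $g(I)$. We call $I$ \emph{admissible} if $\ell_b\ge\tau_bL/2$ for all $b$.

Let $I$ be admissible. The steps $n_{j_b}\le n\le n_{j_{b-1}+1}$ form the $b$th \emph{birth interval}. The steps $n_{j_b+1}<n<n_{j_b}$ are the \emph{ordinary steps of stage $b$}, and the steps $n>n_1$ are the ordinary steps of stage $0$. A \emph{piece} is an ordinary step or a birth interval.

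For $\alpha=(n_\alpha,e)$ and $n<n_\alpha$, put $w_\alpha(n)=\Ab_{n+1}\cdots\Ab_{n_\alpha-1}\Cb_{n_\alpha}e$, so that $w_\alpha=\Pi_nw_\alpha(n)$. Choose a frame $\Vb_n\in O(N)$ uniformly at random, subject to the following condition. For each $b$ with $n_{j_b}>n$, its first $j_b$ columns have the same span as $w_{\alpha_1}(n),\dots,w_{\alpha_{j_b}}(n)$. The \emph{data} of step $n$ are
\[
\Rb_n=\Vb_{n-1}^\top\Ab_n\Vb_n\qquad\mbox{and}\qquad\Vb_{n-1}^\top\Cb_n.
\]
By \eqref{eq:biinv}, the conditional law of $(\Ab_n\Vb_n,\Cb_n)$ given the older steps is that of $(\Ab_1,\Cb_1)$. So the data of different pieces are independent. Their laws depend only on the stage and on the type of $I$. These laws do not change if the frame at either end of a piece is multiplied by a fixed element of $O(m_1)\times\dots\times O(m_b)\times O(N-j_b)$, where $b$ is the number of blocks born by then.

To each piece we attach a block upper triangular $k\times k$ matrix. For an ordinary step of stage $b$, take $\Rb_n^{[j_b]}$. For the $b$th birth interval, take the $j_b\times j_b$ matrix formed from the first $j_{b-1}$ columns of the product of its $\Rb_n$ and from the coordinates of the $m_b$ new vectors in its final frame. In both cases, complete the matrix by an identity block. Call these matrices $\Tb_1,\Tb_2,\dots$, starting from the youngest piece. Then
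\[
\Wb_I=\Vb_0\binom{\Tb}{0},\qquad\Tb=\Tb_1\Tb_2\cdots,\qquad\Sb_b=(\Tb^{bb})^\top\Tb^{bb},
\]
where superscripts denote blocks.

For $z\in\mathbb C^k$, let $z_{(b)}$ be its restriction to the $b$th block, and put
\[
\Phi_z(\gb)=\prod_b\phi_{z_{(b)}}\big((\gb^{bb})^\top\gb^{bb}\big).
\]
By (S2) and the invariance just described, we have the following \emph{product rule}. Condition on the data of some runs of consecutive pieces. Then the expectation of $\Phi_z(\Tb)$ is the product of the values of $\Phi_z$ on these runs and of $\E[\Phi_z(\Tb_p)]$ over all other pieces. For an ordinary step of stage $b$,
\[
\E[\Phi_z(\Tb_p)]=H_b(z):=\E[\Delta_{z^{[j_b]}}(\Ab^\top\Ab)].
\]
For real $z$ this is $e^{\Lambda(z^{[j_b]})}$, and in particular $H_b(s)=1$. The pivots of $\Ab^\top\Ab$ have a joint density. Hence, for small real $\vartheta$ and all $\theta\in\R^k$,
\begin{equation}\label{eq:char}
|H_r(s+\vartheta+\ii\theta)|\le H_r(s+\vartheta)\,e^{-c\min\{\|\theta\|^2,1\}}.
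\end{equation}

\begin{lemma}[One tuple]\label{lem:one}
There are $\delta,c,C>0$ such that the following hold for large $t$.
\begin{enumerate}
\item[(a)] Let $p_I=\exp\big(-c\,g(I)-cL^{-1/2}\sum_b|\ell_b-\tau_bL|\big)$. For every tuple $I$,
\[
\E\big[(t^{-k}\det\Gb_I)^\delta;E_I(t)\big]\le Ct^{-\eta}L^{-\mm/2}p_I.
\]
\item[(b)] Let $I$ be admissible. Let $\chi\ge0$ be a function of the data of a run of consecutive pieces, which has $l$ steps and matrix product $\Zb$. Then
\[
\E[\chi;E_I(t)]\le Cl^{\mm/2}\,t^{-\eta}L^{-\mm/2}\,\E[\Phi_s(\Zb)\chi].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\vartheta\in\R^k$ be small and constant on blocks, and put $z=s+\vartheta$. By Lemma \ref{lem:blocks}(iii) and Taylor's formula,
\[
t^{-|z|}\prod_bH_b(z)^{\ell_b}\le t^{-\eta}\exp\Big(\sum_b(\ell_b-\tau_bL)\langle\vartheta^{[j_b]},v^b\rangle+C\|\vartheta\|^2\sum_b\ell_b\Big).
\]
The linear forms $\langle\vartheta^{[j_b]},v^b\rangle$ are a triangular system with positive diagonal. So we can choose $\vartheta=O(L^{-1/2})$ for which they equal $-L^{-1/2}\operatorname{sgn}(\ell_b-\tau_bL)$. Then
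\begin{equation}\label{eq:tilt}
t^{-|z|}\prod_bH_b(z)^{\ell_b}\le Ct^{-\eta}\exp\Big(-\tfrac12L^{-1/2}\sum_b|\ell_b-\tau_bL|\Big).
\end{equation}

On $E_I(t)$ all pivots of $\Gb_I$ exceed $t$. So, for $\delta<s_1/2$, the left-hand side of (a) is at most $t^{-|z|}\E[\Delta_z(\Gb_I)]$. For inactive $j$ we have $\Lambda(z^{[j]})\le-c$. By Lemma \ref{lem:upper}(i) and \eqref{eq:tilt}, the left-hand side of (a) is at most $Ct^{-\eta}p_I$. If $I$ is not admissible, then $p_I\le e^{-c'\sqrt L}$, and (a) follows after halving $c$.

Let $I$ be admissible. Each $z_{(b)}$ has the form $\varrho(a_b)$ with $a_b>\delta$. We bound $1\{\Sb_b>t\,\id\}$ by $e^{m_b}e^{-t\Tr\,\Sb_b^{-1}}$, and apply \eqref{eq:MB} with parameter $a_b-\delta$. The left-hand side of (a) is then at most
\begin{equation}\label{eq:fourier}
Ct^{-|z|}\int_{\R^k}\big|\E[\Phi_{z+\ii\theta}(\Tb)]\big|\prod_b|\varpi_{a_b-\delta}(\theta_{(b)})|\,\dd\theta.
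\end{equation}

Consider the $b$th birth interval. By (S3) and \eqref{eq:fphi}, $\phi_{z_{(b)}}\le C\Delta_{z_{(b)}+\delta'(e_1-e_{m_b})}$ for small $\delta'>0$. The factors that belong to earlier blocks are averages of functions $\Delta$. So the argument of Lemma \ref{lem:upper}(i) applies, and it gives $\E[\Phi_z(\Tb_p)]\le Ce^{-cg_b}$, where $g_b$ is the length of the interval. The product rule and \eqref{eq:char} now yield
\[
|\E[\Phi_{z+\ii\theta}(\Tb)]|\le Ce^{-cg(I)}\,e^{-c\ell_r\min\{\|\theta\|^2,1\}}\prod_bH_b(z)^{\ell_b}.
\]
The weight $\prod_b|\varpi_{a_b-\delta}|$ is integrable, and it is $O(\|\theta\|^{\mm-k})$ at the origin. Therefore
\begin{equation}\label{eq:gauss}
\int_{\R^k}e^{-cn\min\{\|\theta\|^2,1\}}\prod_b|\varpi_{a_b-\delta}(\theta_{(b)})|\,\dd\theta\le C(1+n)^{-\mm/2},\qquad n\ge0.
\end{equation}
Together with \eqref{eq:tilt} and $\ell_r\ge cL$, this proves (a).

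For (b), use \eqref{eq:fourier} with $\vartheta=0$, $\delta=0$ and the factor $\chi$ inside the expectation. Let $n$ be the number of ordinary steps of stage $r$ outside the run. The product rule gives
\[
|\E[\Phi_{s+\ii\theta}(\Tb)\chi]|\le Ce^{-cn\min\{\|\theta\|^2,1\}}\,\E[\Phi_s(\Zb)\chi].
\]
Either $n\ge cL$ or $l\ge cL$. In both cases \eqref{eq:gauss} gives (b).
\end{proof}

For tuples $I$ and $J$ with times $n_i$ and $n_i'$, put $d(I,J)=\max_i|n_i-n_i'|$. At most $C(1+d)^{k-1}$ tuples lie at distance $d$ from a given one.

\begin{lemma}[Two tuples]\label{lem:two}
For every $q$ there is $C_q$ such that, for all $t>0$,
\[
\sum_{I,J}(1+d(I,J))^q\,\P\big(E_I(t)\cap E_J(t)\big)\le C_q\psi(t).
\]
\end{lemma}

\begin{proof}
Write $d=d(I,J)$. One of the two tuples has $n_1\ge d$. By strict convexity, $\Lambda(s^{[j]}/2)<0$ for all $j\le k$. So Lemma \ref{lem:upper}(i) gives $\P(E_I(t))\le Ct^{-\eta/2}e^{-cn_1}$. This settles the case of bounded $t$.

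For large $t$ we show that
\begin{equation}\label{eq:pair}
\P(E_I(t)\cap E_J(t))\le Ct^{-\eta}L^{-\mm/2}e^{-cd^{1/4}}.
\end{equation}
The lemma follows by taking the geometric mean with Lemma \ref{lem:one}(a), because $\sum_Ip_I^{1/2}\le CL^{r/2}$.

Lemma \ref{lem:one}(a) already gives \eqref{eq:pair} if $d$ is bounded or if $d>L^2$. It also does so if $d\le L^2$ and one of the tuples is not admissible, and if $\max\{g(I),g(J)\}\ge\sqrt d$.

In the remaining case we may assume that $n_i-n_i'=d$ for some $i$. Remove the birth intervals of both tuples from the steps between $n_i'$ and $n_i$. What is left contains an interval $\mathcal D$ of at least $cd$ steps which are ordinary of stage $b$ for $I$ and ordinary of stage $b'<b$ for $J$.

The probability measures $\phi_{s^{[j_b]}}(\Ab^\top\Ab)\,\dd\P$ and $\phi_{s^{[j_{b'}]}}(\Ab^\top\Ab)\,\dd\P$ give different laws to the singular values of $\Ab$. Indeed, the ratio of their densities is homogeneous of nonzero degree, and $\Ab$ has a density. By Hoeffding's inequality, there is an event $\mathcal E$, determined by the singular values of $(\Ab_n)_{n\in\mathcal D}$, with the following property. The event $\mathcal E$ has probability at most $Ce^{-cd}$ under the product of the first laws, and $\mathcal E^c$ has probability at most $Ce^{-cd}$ under the product of the second laws.

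Given their singular values, the $\Ab_n$ remain independent and invariant on both sides. So these two probabilities are the quantities $\E[\Phi_s(\Zb)\chi]$ in Lemma \ref{lem:one}(b), for $(I,1_{\mathcal E})$ and $(J,1_{\mathcal E^c})$ respectively. Since
\[
E_I(t)\cap E_J(t)\subset(E_I(t)\cap\mathcal E)\cup(E_J(t)\cap\mathcal E^c),
\]
we obtain \eqref{eq:pair}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exact}}
By \eqref{eq:CB}, the weights $\omega_I=\det\Gb_I/\es_k(\Xb)$ add up to one, and
\begin{equation}\label{eq:weight}
\lambda_k(\Gb_I)\ge\omega_I\lambda_k(\Xb).
\end{equation}
Let $\rho(d)=c_0(1+d)^{-4k}$, with $c_0$ so small that $\sum_J\rho(d(I,J))\le\frac12$ for every $I$. We have $\psi(t/x)\le Cx^{\eta+\kappa_k}\psi(t)$ for $x\ge1$. So Lemma \ref{lem:two} gives, for $\eps\in(0,1]$ and $M\ge0$,
\begin{equation}\label{eq:far}
\sum_{d\ge M}\ \sum_{d(I,J)=d}\P\big(E_I(\eps\rho(d)t)\cap E_J(\eps\rho(d)t)\big)\le\frac{C_\eps\psi(t)}{1+M}.
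\end{equation}

Define a measure on pairs consisting of a tuple and a sample point by
\[
\Q_t[Z]=\psi(t)^{-1}\sum_I\E[Z_I;E_I(t)].
\]
By Lemma \ref{lem:one}(a), its mass is bounded and $t^{-k}\det\Gb_I$ is tight under it. Steps 1--4 prove the following claim.

\medskip\noindent\textbf{Claim.} \emph{As $t\to\infty$, the law of $(\omega_I,\lambda_k(\Xb)/t)$ under $\Q_t$ converges weakly to a finite nonzero measure on $(0,1]\times(0,\infty)$.}
\medskip

By Lemma \ref{lem:one}(a), the tuples with $g(I)>K$ or $\max_b|\ell_b-\tau_bL|>K\sqrt L$ have mass tending to $0$ as $K\to\infty$, uniformly in $t$. It is therefore enough to prove the claim for the restriction $\Q_t'$ of $\Q_t$ to the remaining tuples of one fixed type. There are $O(L^{r/2})$ of them, so Lemma \ref{lem:one}(b) gives
\begin{equation}\label{eq:window}
\Q_t'[\chi]\le Cl^{\mm/2}\sup_I\E[\Phi_s(\Zb)\chi].
\end{equation}
Below, tightness refers to $\Q_t'$ as $t\to\infty$. We call $Z_M$ \emph{negligible} if $\lim_{M\to\infty}\limsup_{t\to\infty}\Q_t'(|Z_M|>\eps)=0$ for all $\eps>0$. By \eqref{eq:window} and Markov's inequality, we have the following criterion.
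\begin{enumerate}
\item[($*$)] Suppose that $\chi_l\ge0$ depends on a run of $O(l)$ steps, and that $\E[\Phi_s(\Zb)\chi_l^{2\eps}]\le Ce^{-cl}$ for some $\eps>0$. Then $\sum_l\chi_l$ is tight and $\sum_{l>M}\chi_l$ is negligible.
\end{enumerate}

\emph{Step 1: the unipotent part.} Write $\Tb_p=\Ub_p\Db_p$ and $\Tb=\Ub\Db$, where the first factors are block unipotent and the second are block diagonal. With $\Pb_p=\Db_1\cdots\Db_p$ we have
\[
\Ub=\prod_p\Pb_{p-1}\Ub_p\Pb_{p-1}^{-1}.
\]
For $b<b'$, the $(b,b')$ block of the $p$th factor has norm at most
\[
\chi_p=\|\Pb_{p-1}^{bb}\|\,\|(\Pb_{p-1}^{b'b'})^{-1}\|\cdot\|\Tb_p\|\,\|(\Tb_p^{b'b'})^{-1}\|.
\]
This block vanishes for the pieces older than the $b'$th birth interval. For the other pieces, \eqref{eq:absorb} gives
\[
\Phi_s(\Pb_{p-1})\,\|\Pb_{p-1}^{bb}\|^{2\eps}\|(\Pb_{p-1}^{b'b'})^{-1}\|^{2\eps}\le C\Phi_{s'}(\Pb_{p-1}).
\]
Here $s'=s+\eps(e_{j_{b-1}+1}-e_{j_{b'}})+\delta\zeta$, the vector $\zeta$ is fixed, and $\delta>0$ is arbitrary. By Lemma \ref{lem:blocks}(ii), $H_a(s')<1$ in all stages $a\ge b'$, provided that $\eps$ and then $\delta$ are small.

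The birth intervals and the piece $p$ itself contribute bounded factors. Indeed, \eqref{eq:absorb} absorbs the small negative powers because $s_1>0$, and all positive moments are finite. So $\E[\Phi_s(\Pb_p)\chi_p^{2\eps}]\le Ce^{-cp}$.

By ($*$), $\Ub$ and $\Ub^{-1}$ are tight. Also $\Ub-\Ub_{(M)}$ is negligible, where $\Ub_{(M)}$ is the product of the first $M$ factors. On $E_I(t)$ we have
\[
\lambda_k(\Xb)\ge\lambda_k(\Gb_I)\ge t\,\|\Ub^{-1}\|^{-2}.
\]
Hence $t/\lambda_k(\Xb)$ is tight. Moreover $\Db/\sqrt t$ and its inverse are tight, because $\Sb_b>t\,\id$ and $t^{-k}\det\Gb_I$ is tight.

\emph{Step 2: the weights.} By Step 1, we may work on $\{\lambda_k(\Xb)>\eps t\}$. There \eqref{eq:weight} and \eqref{eq:far} show that, outside a set of mass $C_\eps/(1+M)$,
\begin{equation}\label{eq:farweights}
\omega_J<\rho(d(I,J))\qquad\mbox{for all $J$ with }d(I,J)\ge M.
\end{equation}
So $\sum_{d(I,J)\ge M}\omega_J$ is negligible.

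Under \eqref{eq:farweights}, some $J$ with $d(I,J)<M$ has $\omega_J\ge c_M$. For this $J$ the event $E_J(c_M\eps t)$ occurs. If also $\omega_I<1/R$, then $\det\Gb_J\ge c_MRt^k$. Each $J$ arises from boundedly many $I$. By Lemma \ref{lem:one}(a), this situation has mass at most $C_{M,\eps}R^{-\delta}$. Hence $1/\omega_I$ is tight.

At most $R$ tuples have weight at least $1/R$. So for $k<N$,
\[
\Q_t\big(\omega_I\ge1/R,\ \lambda_{k+1}(\Xb)>\eps t\big)\le R\,\P(\lambda_{k+1}(\Xb)>\eps t)/\psi(t)\to0,
\]
by Theorem \ref{thm:rv} and Lemma \ref{lem:max}(iii). Thus $\lambda_{k+1}(\Xb)/t\to0$ in $\Q_t'$-measure.

\emph{Step 3: $\Xb$ in the basis of the tuple.} Write $w_\alpha=\Wb_Ic_\alpha+w_\alpha^\perp$, with $w_\alpha^\perp$ orthogonal to the columns of $\Wb_I$. Put $\Theta=\sum_\alpha c_\alpha c_\alpha^\top\ge\id$.

For $\alpha\notin I$, let $J$ be obtained from $I$ by replacing $\alpha_i$ with $\alpha$. Projecting onto the span of $\Wb_I$ gives $c_{\alpha,i}^2\le\omega_J/\omega_I$, and we have $d(I,J)\ge|n_\alpha-n_i|/k$. Hence $\Theta_{ii}\le1/\omega_I$. By Step 2,
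\begin{equation}\label{eq:farc}
\sum_{\alpha\colon|n_\alpha-n_i|>M}c_{\alpha,i}^2\quad\mbox{is negligible}.
\end{equation}
If we adjoin $\alpha$ to $I$ instead, \eqref{eq:CB} for $k+1$ gives
\[
\sum_\alpha\|w_\alpha^\perp\|^2\le\es_{k+1}(\Xb)/\det\Gb_I\le C\lambda_{k+1}(\Xb)/\omega_I.
\]
This is $o(t)$ in measure, and it vanishes if $k=N$. Apply the perturbation bound for singular values to the matrix with columns $w_\alpha$. We obtain, in $\Q_t'$-measure and for $i\le k$,
\begin{equation}\label{eq:repr}
\frac{\lambda_i(\Xb)-\lambda_i(\Ub\Db\Theta\Db^\top\Ub^\top)}{t}\to0,\qquad\omega_I\det\Theta\to1.
\end{equation}
The second limit follows from the first, since $\lambda_{k+1}(\Xb)/t\to0$ and $\Wb_I\Theta\Wb_I^\top$ has nonzero eigenvalues with product $\det\Gb_I\det\Theta$.

It remains to show that the other coefficients are determined near the birth intervals. Fix $M\ge K$, a block $b$, an index $i$ in it, and $\alpha$ with $|n_\alpha-n_{j_b}|\le M$. Let $n=n_{j_b}-l$ with $l>M$. Decompose $w_\alpha(n)$ into a combination of $w_{\alpha_1}(n),\dots,w_{\alpha_{j_b}}(n)$ and an orthogonal remainder $w_\alpha^\perp(n)$. Let $c_{\alpha,i}(n)$ be the $i$th coefficient. By triangularity, it depends only on the data of the steps from $n+1$ to $n_{j_b}+M$. We show that $c_{\alpha,i}-c_{\alpha,i}(n)$ is negligible as $l\to\infty$.

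If $j_b=N$, this difference is zero. Otherwise, an ordinary step multiplies the remainder by the lower right block $\Rb^\perp$ of its matrix $\Rb$. By invariance, for real $z$, a vector $w$ and a block triangular $\gb$ whose blocks beyond the $b$th are trivial,
\begin{equation}\label{eq:perpstep}
\E\big[\Phi_z(\Tb_p\gb)\|\Rb^\perp w\|^{2\eps}\big]=\Phi_z(\gb)\,\|w\|^{2\eps}\exp\Lambda\big(z^{[j_b]}+\eps e_{j_b+1}\big).
\end{equation}

Suppose that $b<r$. Then $v^b_{j_b+1}<0$, so $\|w_\alpha^\perp(n)\|$ is negligible by \eqref{eq:perpstep} and ($*$). We have
\[
c_{\alpha,i}-c_{\alpha,i}(n)=\langle y,w_\alpha^\perp(n)\rangle,\qquad y^\top=e_i^\top\Gb_I^{-1}\Wb_I^\top\Pi_n.
\]
The coordinates of $\Cb_{n+1}^\top y$ are among the numbers $c_{\alpha',i}$. Hence $\|y\|^2\le\|\Bb_{n+1}^{-1}\|/\omega_I$. By \eqref{eq:window} for a single step, $\|\Bb_{n+1}^{-1}\|$ is tight uniformly in $l$. So the difference is negligible.

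Suppose that $b=r$. Then $c_{\alpha,i}=c_{\alpha,i}(0)$. Let $\Db(n)$ be the $r$th diagonal block of the product of the pieces with steps greater than $n$. Then
\[
|c_{\alpha,i}(n-1)-c_{\alpha,i}(n)|\le\chi_l:=\|\Db(n-1)^{-1}\|\,\|\Rb_n\|\,\|w_\alpha^\perp(n)\|.
\]
As in Step 1, \eqref{eq:absorb} and \eqref{eq:perpstep} give
\[
\E[\Phi_s(\Zb)\chi_l^{2\eps}]\le C\exp\big(l\,\Lambda(s-\eps e_k+\eps e_{k+1}+\delta\zeta)\big).
\]
Since $v^r_{k+1}<v^r_k$, this is at most $Ce^{-cl}$ for small $\eps$ and $\delta$. So ($*$) applies.

For $M'>M$, let $\cW$ be the data of the birth intervals and of all steps within distance $M'$ of a birth interval or of time $0$. By \eqref{eq:farc} and the above, $\Theta$ is approximated in measure by a block diagonal matrix $\Theta_{(M,M')}\ge\id$ which is a function of $\cW$. Here $t\to\infty$ first, then $M'\to\infty$, and then $M\to\infty$. In view of \eqref{eq:repr} and Step 1, the pair $(\omega_I,\lambda_k(\Xb)/t)$ is approximated in the same sense by
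\begin{equation}\label{eq:local}
\Big(1/\det\Theta_{(M,M')},\ \ t^{-1}\lambda_k\big(\Ub_{(M)}\Db\,\Theta_{(M,M')}\Db^\top\Ub_{(M)}^\top\big)\Big).
\end{equation}
This is a function of $(\cW,\Db/\sqrt t)$ that is continuous in the second argument.

\emph{Step 4: a local limit theorem.} Fix $M'$. The tuples counted by $\Q_t'$ are indexed by $(\ell_1,\dots,\ell_r)$, and the law of $\cW$ is the same for all of them. Write $\Db^{bb}=\Zb_b\Yb_b\Zb_b'$. Here $\Zb_b$ comes from the steps $1,\dots,M'$, and $\Zb_b'$ comes from the $b$th birth interval and the $M'$ steps that follow it. Both are functions of $\cW$.

Given $\cW$, the law of $\Yb=\mathrm{diag}(\Yb_b)$ is invariant under left and right multiplication by $\prod_bO(m_b)$. By the product rule,
\[
\E[\Phi_z(\Yb)\mid\cW]=h(z)\prod_bH_b(z)^{\ell_b-1-2M'},
\]
where $h$ depends only on $\cW$, is continuous, and satisfies $|h(s+\ii\theta)|\le h(s)$. Let $\yb_1,\dots,\yb_r$ be positive definite. By \eqref{eq:MB} and (S2),
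\begin{align*}
\Psi_\ell&:=\E\Big[\exp\Big(-t\sum_b\Tr\big(\yb_b(\Yb_b^\top\Yb_b)^{-1}\big)\Big)\Bigm|\cW\Big]\\
&=\int_{\R^k}t^{-\sum_iz_i}\,\E[\Phi_z(\Yb)\mid\cW]\prod_b\phi_{z_{(b)}}(\yb_b^{-1})\,\varpi_{a_b}(\theta_{(b)})\,\dd\theta,
\end{align*}
where $z=s+\ii\theta$ and $s_{(b)}=\varrho(a_b)$.

Substitute $\theta=u/\sqrt L$ and $x_b=(\ell_b-\tau_bL)/\sqrt L$. By Lemma \ref{lem:blocks}(iii), the phases of order $\sqrt L$ cancel. The bound \eqref{eq:char} justifies dominated convergence. Uniformly in $|x_b|\le K$ we get
\[
t^\eta L^{\mm/2}\,\Psi_\ell=h(s)\,(q(x)+o(1))\prod_b\phi_{s_{(b)}}(\yb_b^{-1}),
\]
where
\[
q(x)=c\int_{\R^k}\exp\Big(\sum_b\ii x_b\langle u^{[j_b]},v^b\rangle-\frac12\sum_b\tau_b\langle u^{[j_b]},\Sigma_bu^{[j_b]}\rangle\Big)\prod(u_i-u_j)^2\,\dd u.
\]
Here $\Sigma_b=\nabla^2\Lambda(s^{[j_b]})$ is positive definite, and the product runs over the pairs $i<j$ within one block. The function $q$ is continuous and $q(0)>0$. It is nonnegative because $\Psi_\ell$ is.

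The sum over $\ell$ is a Riemann sum with mesh $L^{-1/2}$. Therefore
\[
\psi(t)^{-1}\sum_\ell\Psi_\ell\to c_K\,h(s)\prod_b\phi_{s_{(b)}}(\yb_b^{-1}),\qquad c_K=\int_{[-K,K]^r}q>0.
\]
We now use \eqref{eq:gamma} and the continuity theorem for Laplace transforms. Sum the conditional laws of $(t(\Yb_b^\top\Yb_b)^{-1})_b$ over $\ell$ and divide by $\psi(t)$. The resulting measures converge vaguely, on the product of the closed cones, to a positive multiple of $\prod_b\phi_{s_{(b)}}(\wb_b)\nu(\dd\wb_b)$. This limit has a positive density and gives no mass to singular matrices.

Given $\cW$, the event $E_I(t)$ is a nonempty open set of values of $\Yb/\sqrt t$. Its boundary is null, and $\sqrt t\,\Yb^{-1}$ is bounded on it. By the invariance of $\Yb$, the conditional law of $\Db/\sqrt t$ under $\Q_t'$ thus converges weakly to a finite nonzero measure.

The proof of Lemma \ref{lem:one}(b) bounds the conditional mass by $C\prod\Phi_s(\Zb)$, where $\Zb$ ranges over the runs in $\cW$. This bound is integrable. By dominated convergence, the law of \eqref{eq:local} under $\Q_t'$ converges weakly, and the mass of $\Q_t'$ has a positive limit.

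By the approximation in Step 3, $\Q_t'[G(\omega_I,\lambda_k(\Xb)/t)]$ converges for every bounded Lipschitz function $G$. Together with the tightness from Steps 1--3, this proves the claim.

\emph{Step 5: conclusion.} Let $T(t)=\P(\lambda_k(\Xb)>t)$, and let $I^*$ be a tuple of maximal weight. Let $\mathcal B_M$ be the event that $\omega_J\ge\rho(d(I^*,J))$ for some $J$ with $d(I^*,J)\ge M$. By \eqref{eq:weight} and \eqref{eq:far},
\[
\P(\lambda_k(\Xb)>t,\ \mathcal B_M)\le C\psi(t)/(1+M).
\]
The event $\mathcal B_0$ always occurs, by the choice of $c_0$. So $T(t)\le C\psi(t)$. Outside $\mathcal B_M$ we have $\sum_J\sqrt{\omega_J}\le C_M$. Hence
\begin{equation}\label{eq:small}
\E\Big[\sum_{I\colon\omega_I\le2/R}\omega_I;\ \lambda_k(\Xb)>t\Big]\le\Big(\frac C{1+M}+\frac{C_M'}{\sqrt R}\Big)\psi(t).
\end{equation}

Let $\xi(x)=\min\{(x-1)_+,1\}$. If $\omega_I>1/R$ and $\lambda_k(\Xb)>t$, then $E_I(t/R)$ occurs by \eqref{eq:weight}. Thus
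\[
\E\Big[\xi\big(\lambda_k(\Xb)/t\big)\sum_I\omega_I\,\xi(R\omega_I)\Big]=\psi(t/R)\,\Q_{t/R}\big[\omega_I\,\xi(R\omega_I)\,\xi(\lambda_k(\Xb)/t)\big].
\]
By the claim, this quantity divided by $\psi(t)$ has a finite limit. Let $R\to\infty$, and use \eqref{eq:small} and $\sum_I\omega_I=1$. It follows that $\E[\xi(\lambda_k(\Xb)/t)]/\psi(t)$ has a finite limit. By Theorem \ref{thm:rv},
\[
\E[\xi(\lambda_k(\Xb)/t)]=\int_1^2T(xt)\,\dd x\sim T(t)\int_1^2x^{-\eta}\,\dd x.
\]
So $T(t)/\psi(t)$ converges to some $C_k<\infty$.

Finally, $T(\eps t)\ge\psi(t)\,\Q_t[\omega_I;\lambda_k(\Xb)>\eps t]$. By the claim, the last factor has a positive lower limit for small $\eps$. Hence $C_k>0$.\qed

\subsection{Examples}
In both examples, $\Bb>0$ has all moments and the model is invariant. One may take $\Bb=\id$.

\begin{example}\label{ex:gauss}
Let $\Ab$ have iid $\mathcal N(0,\sigma^2)$ entries. The pivots of $\Ab\Ab^\top$ are independent, with laws $\sigma^2\chi^2_{N-i+1}$ (Bartlett's decomposition; compare \cite{New}). Put $x_i=(N-i+1)/2$ and $\varphi(x)=x\log(2\sigma^2)+\log\Gamma(x)$. Then
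\[
\Lambda(s)=\sum_i\big(\varphi(x_i+s_i)-\varphi(x_i)\big),
\]
and (A3) means $\varphi'(x_1)<0$. Let $a_i>0$ solve the scalar Kesten equation
\[
\E\big[(\sigma^2\chi^2_{N-i+1})^{a_i}\big]=1,
\]
that is, $\varphi(x_i+a_i)=\varphi(x_i)$. Since $\varphi$ is strictly convex, $x_i+a_i$ increases strictly with $i$. Thus $a_{i+1}>a_i+\frac12$. By Lemma \ref{lem:blocks}, the maximizer is $(a_1,\dots,a_k)$, every $k$ is regular, and all blocks are singletons. Therefore
\[
\P(\lambda_k(\Xb)>t)\sim C_k\,t^{-(a_1+\dots+a_k)},\qquad k=1,\dots,N.
\]

For $N=2$ and $\sigma^2=\frac12$, we have $a_1=1$ and $\Gamma(a_2+\frac12)=\sqrt\pi$. So $\eta_2\approx3.365$. On the other hand, $h_2(u)=2^{-u}\Gamma(1+u)$, and the positive root of \eqref{eq:hk} is approximately $3.46$. The true tail is heavier than \eqref{eq:hk} predicts.
\end{example}

\begin{example}
Multiply the Gaussian matrix of Example \ref{ex:gauss} by an independent scalar $e^{Z/2}$, where $Z\sim\mathcal N(-\beta\mu,2\beta)$ and $\mu>k(k-1)/4$. This adds $\beta|s|(|s|-\mu)$ to $\Lambda(s)$. Consider the vectors with $s_i=x/k+(2i-k-1)/4$ for $i\le k$.

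For large $\beta$, we have $\Lambda(s)=0$ at some $x=\mu+O(1/\beta)$, and then $s_1>0$. For $1\le j<k$, the number $|s^{[j]}|$ stays in a compact subset of $(0,\mu)$, so $\Lambda(s^{[j]})<0$. By Lemma \ref{lem:blocks}, $k$ is regular with a single block, and
\[
\P(\lambda_k(\Xb)>t)\sim C_k\,t^{-x}(\log t)^{-(k^2-1)/2}.
\]
In particular, the slowly varying factor in Theorem \ref{thm:rv} cannot be replaced by a constant.
\end{example}

\begin{remark}
The matrix beta prime coefficients of \cite{ABO,KS} have only finitely many moments, so they are outside our assumptions. The formula \eqref{eq:eta} nevertheless reproduces their exponents. Their pivots are independent, with scalar Kesten exponents $a_i=\beta-\frac{N+1}2+i$, and $a_1+\dots+a_k=k(\beta-\frac{N-k}2)$ is the value found in \cite{KS}. Because $a_{i+1}-a_i=1$, the symmetry (S1) maps $(a_1,\dots,a_k)$ to a constant vector. This is why \eqref{eq:hk} gives the right answer in that example.
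\end{remark}

\end{document}
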